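\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathop{}\!d}

\begin{document}

\title[A short proof of stability for the nonlocal parallel surface problem]
{A short proof of quantitative stability\\
for the nonlocal parallel surface problem,\\
with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 35N25, 35B35, 35B50}

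\begin{abstract}
We give a short proof of the stability theorem of Dipierro, Poggesi, Thompson
and Valdinoci for the semilinear fractional parallel surface problem. The
position of each critical hyperplane is measured from the barycentre of the
solution, which makes boundary estimates and estimates of symmetric
differences unnecessary.

The argument also strengthens the theorem. The exponent $1/(s+2)$ is replaced
by the optimal exponent $1$, with no regularity assumption on the domain and
no sign condition on the nonlinearity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overdetermined problems and moving planes}
A boundary value problem with one condition too many can usually be solved
only in very special domains. The model result is due to Serrin~\cite{Ser71}:
if a positive solution of $-\Delta u=f(u)$ in a smooth bounded domain vanishes
on the boundary and has constant normal derivative there, then the domain is a
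ball. His proof develops Alexandrov's reflection argument into the
\emph{method of moving planes}. Three later lines of work lead to the question
treated here.
\begin{itemize}
\item \emph{Parallel surfaces:} The Neumann condition can be replaced by the
requirement that $u$ be constant on one surface parallel to the boundary.
For local equations, rigidity is proved in~\cite{Sha12,CMS15} and a linear
stability estimate in~\cite{CMS16}.
\item \emph{Nonlocal equations:} Moving planes for the fractional Laplacian
rest on maximum principles and Harnack inequalities for antisymmetric
functions, see~\cite{FJ15,JW16,DTV23,DPTV24a}.
\item \emph{Nonlocal stability:} A quantitative scheme based on the measure of
the symmetric difference between a set and its reflection was introduced
in~\cite{CFMN18} for the nonlocal mean curvature. It was adapted to
overdetermined problems in~\cite{CDPPV23,DPTV24b,DPTV26a}.
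\end{itemize}

\subsection{The nonlocal parallel surface problem and the main results}
Let $n\ge1$, $s\in(0,1)$ and $R>0$. Given a non-empty bounded open set
$G\subset\R^n$, let $\Omega=G+B_R$ be the union of the open balls of radius
$R$ centred at points of $G$. For $f\in C^{0,1}_{\mathrm{loc}}(\R)$, we
consider bounded weak solutions $u\not\equiv0$ of
\begin{equation}\label{problem}
\begin{cases}
(-\Delta)^su=f(u)&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,\\
u\ge0&\text{in }\R^n.
\end{cases}
\end{equation}
When $\partial G$ is $C^1$ and $u$ is constant on it, $\Omega$ is a
ball~\cite{CDPPV23,DPTV24a}. The stability problem is to bound
\[
\rho(\Omega):=\inf\big\{r_2-r_1\text{ s.t. }
B_{r_1}(x)\subset\Omega\subset B_{r_2}(x)\text{ for some }x\in\Omega\big\}
\]
in terms of
\[
[u]_{\partial G}:=\sup_{\substack{p,q\in\partial G\\p\ne q}}
\frac{|u(p)-u(q)|}{|p-q|}.
\]
To describe the constants, let $D:=\diam\Omega$, let $L$ be the Lipschitz
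constant of $f$ on $[0,\|u\|_{L^\infty(\Omega)}]$, and put
\[
K:=\frac{D^{n+2s+2}}{R^{2s}}\big(1+R^{2s}L\big).
\]
When $f(0)\ge0$, we also put
\[
A:=\frac{(\max\{1,D\})^{n+2s}\big(1+D^{2s}L\big)}
{R^s\big(f(0)+\|u\|_{L_s(\R^n)}\big)},
\qquad\text{where}\quad
\|u\|_{L_s(\R^n)}:=\int_{\R^n}\frac{|u(x)|}{1+|x|^{n+2s}}\dd x.
\]

The main theorem of Dipierro, Poggesi, Thompson and
Valdinoci\footnote{Statements and numbering from~\cite{DPTV24b} refer to the
preprint arXiv:2308.11203.} \cite[Theorem~1.1]{DPTV24b}, which extends the
case $f\equiv1$ treated in~\cite{CDPPV23}, states that
\begin{equation}\label{old}
\rho(\Omega)\le C(n,s)\,\frac{DK}{|\Omega|}
\Big(A+D^{n-1}+\frac{|\Omega|}R\Big)[u]_{\partial G}^{\frac1{s+2}}
\end{equation}
if $G$ and $\Omega$ have $C^1$ boundary and $f(0)\ge0$. Under uniform
$C^\alpha$ bounds on $\partial\Omega$, with $\alpha>1$, those authors raise
the exponent to $\alpha/(1+\alpha(s+1))$, see~\cite[Theorem~6.9]{DPTV24b}.
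They leave the optimal exponent as an open problem and suggest that it
equals~$1$. We are not aware of an earlier solution. Our route to their
theorem passes through the linear estimate.

\begin{thm}\label{thm:linear}
Let $G\subset\R^n$ be a non-empty bounded open set, $\Omega=G+B_R$ with $R>0$,
and $f\in C^{0,1}_{\mathrm{loc}}(\R)$. Suppose that $u\not\equiv0$ is a
bounded weak solution of~\eqref{problem}.

Then,
\begin{equation}\label{linear}
\rho(\Omega)\le C(n,s)\,\frac{DK}{R\,\|u\|_{L^1(\R^n)}}\,[u]_{\partial G}.
\end{equation}
\end{thm}

For $n\ge2$, the exponent $1$ is optimal, because $\rho(\Omega)$ and
$[u]_{\partial G}$ are comparable along the nearly spherical ellipsoids
of~\cite[Proposition~7.1]{DPTV24b}. Interpolating between~\eqref{linear} and
the trivial bound $\rho(\Omega)\le D$ gives the H\"older estimate with its
explicit constant.

\begin{thm}\label{thm:holder}
In the setting of Theorem~\ref{thm:linear}, suppose also that $f(0)\ge0$.

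Then,
\begin{equation}\label{holder}
\rho(\Omega)\le C(n,s)\,\frac D{|\Omega|}
\Big(KA+\frac{|\Omega|}R\Big)[u]_{\partial G}^{\frac1{s+2}}.
\end{equation}
\end{thm}

Estimate~\eqref{holder} implies~\eqref{old} exactly as written whenever
$K\ge1$, and in particular whenever $D\ge1$. In all cases it
implies~\eqref{old} with $\max\{1,K\}$ in place of $K$. A correction of this
kind is necessary, since the constant printed in~\eqref{old} is too small for
very small domains, see Remark~\ref{rem:scaling}.

\subsection{Comparison with the earlier proof}
Let $\{x\cdot e=\lambda\}$ be a critical hyperplane, write $x'$ and $\Omega'$
for reflections across it, and let $v(x):=u(x)-u(x')$. The proof
in~\cite{DPTV24b} takes the sign of $v$ from~\cite{DPTV24a}, and then bounds
the integral of $(\lambda-x\cdot e)v$ over $\Omega\setminus\Omega'$ by a
multiple of $[u]_{\partial G}$. Three more steps turn this into geometric
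information. The first is a lower bound
$u\ge c\dist(\cdot,\partial\Omega)^s$. The second combines Chebyshev's
inequality with the volume of a boundary strip to estimate
$|\Omega\triangle\Omega'|$, and here the exponent drops to $1/(s+2)$. The
third, following~\cite{CFMN18}, builds a centre from $n$ orthogonal critical
hyperplanes and compares the other critical hyperplanes with it. The
antisymmetric maximum principle behind this scheme has since been refined
in~\cite{DPTV26a} and simplified in~\cite{DPTV26b}.

We integrate over the whole half-space instead. If $b$ is the barycentre
of~$u$, then
\begin{equation}\label{idea}
\int_{\{x\cdot e<\lambda\}}(\lambda-x\cdot e)\,v(x)\dd x
=(\lambda-b\cdot e)\,\|u\|_{L^1(\R^n)}.
\end{equation}
So the integral that the maximum principle controls is already a multiple of
the distance from the hyperplane to a point that does not depend on $e$. This
identity replaces all three steps. Moreover, a single energy inequality gives
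both the sign of $v$ and the bound on~\eqref{idea}. The only fact about
solutions that we quote is their interior $C^1$ regularity.

Several ingredients are borrowed, although we prove them in the form needed.
Testing with the negative part of an antisymmetric function is the method
of~\cite{FJ15,JW16}. The kernel bound~\eqref{kernel}, and barriers given by a
linear function times an even cut-off, appear in~\cite{DPTV24a,DPTV24b}. The
barrier argument for Proposition~\ref{prop:plane} is a version of the
antisymmetric weak Harnack inequality of~\cite{DTV23}, see also~\cite{DKTV24}.
Lemma~\ref{lem:nash} uses the Fourier argument behind Nash's
inequality~\cite{Nas58}. The passage from $G$ to $\Omega$ in
Lemma~\ref{lem:cap} is standard for this problem~\cite{CMS15,CDPPV23}.
Finally, for convex bodies, the description of the critical position by
midpoints of chords, and its comparison with the centre of mass by a
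computation like~\eqref{idea}, are found in~\cite{BMS11,BM13}. Our main
contribution is to apply that computation to the solution itself, where it
matches the weight in the antisymmetric maximum principle.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:anti}
contains two inequalities for antisymmetric functions.
Theorem~\ref{thm:linear} is proved in Section~\ref{sec:stab} and
Theorem~\ref{thm:holder} in Section~\ref{sec:constant}.

\section{Preliminaries and notation}\label{sec:prelim}

The letter $C$ denotes positive constants depending only on $n$ and $s$, and
$t^+:=\max\{t,0\}$. For $g,h\in H^s(\R^n)$, let
\[
\E(g,h):=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}
\frac{(g(x)-g(y))(h(x)-h(y))}{|x-y|^{n+2s}}\dd x\dd y .
\]
Here $c_{n,s}>0$ is the usual normalization constant of $(-\Delta)^s$, for
which
\begin{equation}\label{fourier}
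\E(g,g)=(2\pi)^{-n}\int_{\R^n}|\xi|^{2s}|\hat g(\xi)|^2\dd\xi,
\qquad\hat g(\xi):=\int_{\R^n}g(x)\exp(-ix\cdot\xi)\dd x.
\end{equation}
We write $\mathcal H^s_0(\Omega)$ for the functions in $H^s(\R^n)$ that vanish
a.e.\ outside $\Omega$. A weak solution of~\eqref{problem} is a non-negative
$u\in\mathcal H^s_0(\Omega)$ with
\begin{equation}\label{weak}
\E(u,\psi)=\int_\Omega f(u)\psi\dd x
\qquad\text{for all }\psi\in\mathcal H^s_0(\Omega).
\end{equation}
As in~\cite[Remark~4.1]{DPTV24b}, solutions are understood to be bounded.

We recall interior regularity, see~\cite[Section~2]{RS14}, whose estimates
apply after mollification. Let $g\in H^s(\R^n)\cap L^\infty(\R^n)$ solve
$(-\Delta)^sg=h$ weakly in $\Omega$. If $h$ is bounded, then
$g\in C^\beta_{\mathrm{loc}}(\Omega)$ for all $\beta\in(0,2s)$. If
$g,h\in C^\beta_{\mathrm{loc}}(\Omega)$ and neither $\beta$ nor $\beta+2s$ is
an integer, then $g\in C^{\beta+2s}_{\mathrm{loc}}(\Omega)$. Since $f$ is
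locally Lipschitz, finitely many applications give $u\in C^1(\Omega)$. We use
this representative, extended by zero. As $\partial G$ is a compact subset of
$\Omega$, the quantity $[u]_{\partial G}$ is finite.

For $\psi\in C^\infty_0(\R^n)$, writing $(-\Delta)^s\psi$ as an integral of
second differences and splitting it at radius $R$ gives
\begin{equation}\label{smooth}
\|(-\Delta)^s\psi\|_{L^\infty(\R^n)}\le CR^{-2s}
\big(\|\psi\|_{L^\infty(\R^n)}+R^2\|\nabla^2\psi\|_{L^\infty(\R^n)}\big).
\end{equation}
Mollifying the characteristic function of $G+B_{R/2}$ at scale $R/4$, we
obtain a cut-off $\zeta\in C^\infty_0(\Omega)$ with
\begin{equation}\label{cutoff}
0\le\zeta\le1,\qquad\zeta=1\ \text{ in }G+B_{R/4},\qquad
|\nabla^k\zeta|\le CR^{-k}\ \text{ for }k\le3.
\end{equation}

Given $e\in\Sph^{n-1}$ and $\mu\in\R$, we set
\begin{align*}
\ell_\mu(x)&:=\mu-x\cdot e
&&\text{the signed distance to the hyperplane }\{x\cdot e=\mu\},\\
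H_\mu&:=\{\ell_\mu>0\}&&\text{the half-space }\{x\cdot e<\mu\},\\
x'_\mu&:=x+2\ell_\mu(x)e&&\text{the mirror image of }x,\\
m_\mu(w)&:=\int_{H_\mu}\ell_\mu w\dd x&&\text{the first moment of }w.
\end{align*}
The subscript is dropped when $\mu$ is fixed. We call $w$
\emph{antisymmetric} if $w(x')=-w(x)$ for all $x$. For such a function, $w_+$
and $w_-$ denote the \emph{antisymmetric} functions that coincide in $H$ with
$\max\{w,0\}$ and $\max\{-w,0\}$, respectively. Thus $w=w_+-w_-$ and
$w_+w_-=0$ in all of $\R^n$.

\section{Energy inequalities for antisymmetric functions}\label{sec:anti}

In this section $e$ and $\mu$ are fixed, and no equation is involved. The
first inequality will serve as our only maximum principle.

\begin{lem}\label{lem:energy}
Let $w\in H^s(\R^n)$ be antisymmetric and vanish outside $B_{3D}$.

Then, $w_\pm\in H^s(\R^n)$ and
\begin{equation}\label{energy}
\kappa\,m(w)\,m(w_-)\le-\E(w,w_-)-\E(w_-,w_-),
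\end{equation}
where $\kappa:=4(n+2s)c_{n,s}(6D)^{-n-2s-2}$.
\end{lem}

\begin{proof}
For $x,y\in H$ we have $|x-y'|^2=|x-y|^2+4\ell(x)\ell(y)\ge|x-y|^2$, as well
as
\begin{align*}
|w_\pm(x)-w_\pm(y)|&\le|w(x)-w(y)|,\\
|w_\pm(x)-w_\pm(y')|&\le|w(x)|+|w(y)|
=\max\big\{|w(x)-w(y)|,\,|w(x)-w(y')|\big\}.
\end{align*}
Hence $w_\pm\in H^s(\R^n)$. If in addition $w(x)w(y)\ne0$, then
$x,y'\in B_{3D}$, and the mean value theorem for $t\mapsto t^{-(n+2s)/2}$
yields
\begin{equation}\label{kernel}
\frac1{|x-y|^{n+2s}}-\frac1{|x-y'|^{n+2s}}
\ge\frac{2(n+2s)}{(6D)^{n+2s+2}}\,\ell(x)\ell(y).
\end{equation}
Since $w_+w_-=0$, the numerator in $\E(w_+,w_-)$ equals
$-w_+(x)w_-(y)-w_+(y)w_-(x)$. These two terms are never both non-zero, so each
gives an absolutely convergent integral. By antisymmetry and~\eqref{kernel},
\begin{align*}
-\E(w_+,w_-)&=2c_{n,s}\iint_{H\times H}
\Big(\frac1{|x-y|^{n+2s}}-\frac1{|x-y'|^{n+2s}}\Big)w_+(x)w_-(y)\dd x\dd y\\
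&\ge\kappa\,m(w_+)\,m(w_-).
\end{align*}
Substituting $w_+=w+w_-$ and discarding $\kappa\,m(w_-)^2$
gives~\eqref{energy}.
\end{proof}

The second inequality absorbs the zero-th order term while the plane moves.
Its constant does not enter the final estimate.

\begin{lem}\label{lem:nash}
Let $g\in H^s(\R^n)$ be antisymmetric, compactly supported, and non-negative
in~$H$.

Then, for a constant $N>0$ depending only on $n$, $s$ and $L$,
\[
L\|g\|_{L^2(\R^n)}^2-\E(g,g)\le N\,m(g)^2.
\]
\end{lem}

\begin{proof}
Since $|x-x'|=2\ell(x)$ in $H$,
\[
|\hat g(\xi)|=\Big|\int_Hg(x)\big(\exp(-ix\cdot\xi)-\exp(-ix'\cdot\xi)\big)
\dd x\Big|\le2|\xi|\,m(g).
\]
By Plancherel's theorem and~\eqref{fourier}, it follows that
\[
L\|g\|_{L^2(\R^n)}^2-\E(g,g)\le4(2\pi)^{-n}\,m(g)^2
\int_{\R^n}\big(L-|\xi|^{2s}\big)^+|\xi|^2\dd\xi,
\]
and the last integral is finite.
\end{proof}

\section{The linear estimate and proof of Theorem~\ref{thm:linear}}
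\label{sec:stab}

Let $u$ be as in Theorem~\ref{thm:linear} and $M:=\|u\|_{L^1(\R^n)}>0$. The
statement is invariant under translations, so we place the origin at the
barycentre of $u$:
\[
\int_{\R^n}x\,u(x)\dd x=0.
\]
Then $\Omega\subset B_D$, because $x=M^{-1}\int_\Omega(x-y)u(y)\dd y$. Note
also that $R\le D$.

Fix $e\in\Sph^{n-1}$. For $\mu\in[0,D]$, the function
\[
v_\mu(x):=u(x)-u(x'_\mu)
\]
belongs to $H^s(\R^n)$, is antisymmetric, and vanishes outside $B_{3D}$. Since
$\ell_\mu$ is antisymmetric too, a change of variables gives the
identity~\eqref{idea}, which now reads
\begin{equation}\label{moment}
m_\mu(v_\mu)=\int_{\R^n}(\mu-x\cdot e)\,u(x)\dd x=\mu M.
\end{equation}
If $\psi\in\mathcal H^s_0(\Omega)$ is antisymmetric, then reflection
invariance and~\eqref{weak} give
\[
\E(v_\mu,\psi)=2\E(u,\psi)
=\int_{\R^n}\big(f(u(x))-f(u(x'_\mu))\big)\psi(x)\dd x,
\]
and therefore
\begin{equation}\label{equation}
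|\E(v_\mu,\psi)|\le L\int_{\R^n}|v_\mu\psi|\dd x.
\end{equation}

We define the critical value in the direction $e$ by
\begin{equation}\label{critical}
\lambda=\lambda_e:=\sup\Big\{\frac{p+q}2\cdot e\ \text{ s.t. }
p,q\in\partial G\text{ and }q-p=te\text{ for some }t>0\Big\}.
\end{equation}
For $y\in G$, the component of $G\cap(y+\R e)$ containing $y$ is an open
segment, which we call the \emph{chord through $y$}. Its endpoints $p,q$ lie
on $\partial G$ and can be labelled so that
\begin{equation}\label{chord}
p\cdot e<y\cdot e<q\cdot e\qquad\text{and}\qquad(p+q)\cdot e\le2\lambda.
\end{equation}
In particular, the set in~\eqref{critical} is non-empty. Clearly
$\lambda\le D$.

\subsection{The critical hyperplane in each direction}
Our aim in this subsection is the following bound.

\begin{prop}\label{prop:plane}
For every $e\in\Sph^{n-1}$,
\begin{equation}\label{plane}
\lambda_e\le C\,\frac{DK}{RM}\,[u]_{\partial G}.
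\end{equation}
\end{prop}

Two lemmata bring the plane to the critical position, first for the domain and
then for the solution.

\begin{lem}\label{lem:cap}
Let $\mu\ge\lambda$ and $x\in H_\mu$. If $x'_\mu\in\Omega$, then $x\in\Omega$.
\end{lem}

\begin{proof}
Choose $y\in G$ with $|x'-y|<R$. If $y\cdot e\le\mu$, then
$|x-y|\le|x'-y|<R$. If $y\cdot e>\mu$, then~\eqref{chord} gives
\[
y\cdot e>y'\cdot e=2\mu-y\cdot e>2\lambda-q\cdot e\ge p\cdot e.
\]
So $y'$ lies on the chord through $y$, whence $y'\in G$, and
$|x-y'|=|x'-y|<R$. In both cases $x\in G+B_R$.
\end{proof}

\begin{lem}\label{lem:sign}
If $\lambda>0$, then $v_\lambda\ge0$ a.e.\ in $H_\lambda$.
\end{lem}

\begin{proof}
For $\mu\in[\lambda,D]$, let $g_\mu:=(v_\mu)_-$ and
\[
h(\mu):=m_\mu(g_\mu)
=\int_{B_{3D}}(\mu-x\cdot e)^+\big(u(x'_\mu)-u(x)\big)^+\dd x.
\]
The function $h$ is continuous, by the continuity of translations in
$L^1(\R^n)$. Also $h(D)=0$, since $\Omega\subset B_D$.

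If $x\in H_\mu$ and $g_\mu(x)\ne0$, then $u(x'_\mu)>0$. Hence
$x'_\mu\in\Omega$ and, by Lemma~\ref{lem:cap}, $x\in\Omega$. Thus $g_\mu$
vanishes outside $\Omega$ and is admissible in~\eqref{equation}.
Using~\eqref{moment} and Lemma~\ref{lem:energy}, then~\eqref{equation}, and
then Lemma~\ref{lem:nash}, we get
\[
\kappa\mu M\,h(\mu)\le-\E(v_\mu,g_\mu)-\E(g_\mu,g_\mu)
\le L\|g_\mu\|_{L^2(\R^n)}^2-\E(g_\mu,g_\mu)\le N\,h(\mu)^2.
\]
So $h$ takes no value in the interval $(0,\kappa\lambda M/N)$. Being
continuous, non-negative and zero at $D$, it vanishes on $[\lambda,D]$. The
equality $h(\lambda)=0$ is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
We may assume that $\lambda>0$. We fix $\mu=\lambda$ and drop the subscripts.
With $\zeta$ as in~\eqref{cutoff}, let
\[
\varphi(x):=\ell(x)\,\zeta(x)\,\zeta(x').
\]
Then $\varphi\in C^\infty_0(\Omega)$ is antisymmetric and
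$0\le\varphi\le\ell$ in $H$. Since $|\ell|\le2D$ in $\Omega$ and $R\le D$, we
have $m(\varphi)\le CD^{n+2}$ and $|\nabla^k\varphi|\le CDR^{-k}$ for $k\le3$.
The smooth function $(-\Delta)^s\varphi$ is antisymmetric, so it vanishes on
$\partial H$. Hence, by~\eqref{smooth},
\begin{equation}\label{barrier}
|(-\Delta)^s\varphi|
\le\|(-\Delta)^s\partial_e\varphi\|_{L^\infty(\R^n)}\,|\ell|
\le CDR^{-1-2s}|\ell|\qquad\text{in }\R^n.
\end{equation}

Take any $\tau>2[u]_{\partial G}$ and set $w:=v-\tau\varphi$. We claim that
\begin{equation}\label{contact}
m(w_-)>0.
\end{equation}
Indeed, by compactness, some maximizing sequence $(p_k,q_k)$
for~\eqref{critical} converges to a pair $p,q\in\partial G$. These points
satisfy $q=p'$ and $|p-q|=2\ell(p)$, and $\varphi=\ell$ near $p$. If $p\ne q$,
then $p\in H$ and
\[
v(p)=u(p)-u(q)\le2[u]_{\partial G}\,\ell(p)<\tau\varphi(p).
\]
If $p=q$, then, because $u\in C^1(\Omega)$,
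\[
|\partial_eu(p)|=\lim_{k\to\infty}\frac{|u(q_k)-u(p_k)|}{|q_k-p_k|}
\le[u]_{\partial G},
\]
and so, for small $t>0$,
\[
v(p-te)=u(p-te)-u(p+te)\le2t[u]_{\partial G}+o(t)<\tau t=\tau\varphi(p-te).
\]
In both cases $w$ is negative at a point of $H\cap\Omega$. Since $w$ is
continuous near that point, \eqref{contact} follows.

By Lemma~\ref{lem:sign}, we have $0\le v<\tau\varphi\le\tau\ell$ at almost
every point of $H$ where $w_-\ne0$. By antisymmetry, $w_-$ therefore vanishes
a.e.\ outside the support of $\varphi$, and $|vw_-|\le\tau|\ell w_-|$ a.e.\ in
$\R^n$. In particular, $w_-$ is admissible in~\eqref{equation}. From
Lemma~\ref{lem:energy}, \eqref{equation} and~\eqref{barrier},
\begin{align*}
\kappa\,m(w)\,m(w_-)\le-\E(w,w_-)
&=-\E(v,w_-)+\tau\int_{\R^n}w_-\,(-\Delta)^s\varphi\dd x\\
&\le\tau\big(L+CDR^{-1-2s}\big)\int_{\R^n}|\ell w_-|\dd x.
\end{align*}
The last integral equals $2m(w_-)$, and by~\eqref{contact} we can divide by
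$m(w_-)$. Since $m(w)=\lambda M-\tau m(\varphi)$ by~\eqref{moment}, we obtain
\[
\lambda M\le C\tau\Big(D^{n+2}+D^{n+2s+2}\big(L+DR^{-1-2s}\big)\Big)
\le C\tau\,\frac{DK}R.
\]
Letting $\tau$ decrease to $2[u]_{\partial G}$ proves~\eqref{plane}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
Only elementary geometry remains.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\varepsilon$ be the right-hand side of~\eqref{plane}. We show that
$\rho(\Omega)\le4\varepsilon$.

Suppose first that $0\in G$. Let $p$ and $q$ be points of $\partial G$ of least
and greatest norm, respectively. Then $B_{|p|}\subset G\subset B_{|q|}$, so
$B_{|p|+R}\subset\Omega\subset B_{|q|+R}$ and $\rho(\Omega)\le|q|-|p|$. If
$p\ne q$, we choose $e:=(q-p)/|q-p|$ in~\eqref{critical} and find
\[
|q|-|p|=\frac{|q|^2-|p|^2}{|q|+|p|}\le\frac{|q|^2-|p|^2}{|q-p|}
=(p+q)\cdot e\le2\lambda_e\le2\varepsilon.
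\]

Suppose now that $0\notin G$. Given $y\in G$, choose $e:=y/|y|$. The chord
through $y$ lies on the line $\R e$ and misses the origin, so $p\cdot e\ge0$
in~\eqref{chord}. Hence $|y|<q\cdot e\le2\lambda_e\le2\varepsilon$, that is,
$G\subset B_{2\varepsilon}$. For any $y\in G$, it follows that
$B_R(y)\subset\Omega\subset B_{R+4\varepsilon}(y)$.
\end{proof}

\section{The explicit constant and proof of Theorem~\ref{thm:holder}}
\label{sec:constant}

To pass from~\eqref{linear} to~\eqref{holder}, we compare
$M=\|u\|_{L^1(\R^n)}$ with the denominator of $A$. In this section the origin
is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
The ball $B_R$ is covered by at most $C$ translates of $B_{R/4}$, so
$|\Omega|\le C|G+B_{R/4}|\le C\int_\Omega\zeta\dd x$. We use $f(0)\le f(u)+Lu$
and test~\eqref{weak} with $\zeta$. By~\eqref{smooth} and~\eqref{cutoff},
\[
f(0)\,|\Omega|\le C\int_\Omega\big(f(u)+Lu\big)\zeta\dd x
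=C\int_\Omega u\big((-\Delta)^s\zeta+L\zeta\big)\dd x
\le C\big(R^{-2s}+L\big)M.
\]
Since also $\|u\|_{L_s(\R^n)}\le M$, $|\Omega|\le CD^n$ and $R\le D$,
\begin{align*}
R^{2s}|\Omega|\big(f(0)+\|u\|_{L_s(\R^n)}\big)
&\le C\big(1+R^{2s}L+D^{n+2s}\big)M\\
&\le C(\max\{1,D\})^{n+2s}\big(1+D^{2s}L\big)M.
\end{align*}
In other words,
\begin{equation}\label{mass}
\frac{R^s}M\le\frac{CA}{|\Omega|}.
\end{equation}

Let $\theta:=1/(s+2)$, so that $1-\theta=(s+1)\theta$. By $\rho(\Omega)\le D$,
Theorem~\ref{thm:linear}, and the inequality $a^{1-\theta}b^\theta\le a+b$ for
$a,b\ge0$,
\begin{align*}
\rho(\Omega)\le CD^{1-\theta}\Big(\frac{DK}{RM}\Big)^\theta
[u]_{\partial G}^\theta
&=C\Big(\frac DR\Big)^{1-\theta}\Big(\frac{DKR^s}M\Big)^\theta
[u]_{\partial G}^\theta\\
&\le C\Big(\frac DR+\frac{DKR^s}M\Big)[u]_{\partial G}^\theta.
\end{align*}
Inserting~\eqref{mass} gives~\eqref{holder}.
\end{proof}

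\begin{remark}\label{rem:scaling}
Estimate~\eqref{old} cannot hold as written at all scales. Take $f\equiv1$,
and let $G$ be the union of two balls at distance greater than $2R$ from each
other. Then $G$ and $\Omega$ are smooth and $\rho(\Omega)>0$. Replace $G$, $R$
and the solution $u$ by $tG$, $tR$ and $t^{2s}u(\cdot/t)$, and let $t\to0^+$.
The left-hand side of~\eqref{old} is a positive multiple of $t$. On the right,
$DK/|\Omega|$ is $O(t^3)$, the bracket is $O(t^{-s})$, and the seminorm is
$O(t^{2s-1})$. The right-hand side is thus
$O\big(t^{3-s+\frac{2s-1}{s+2}}\big)=o(t)$.

The discrepancy concerns only the way the constants are collected. In the last
display of the proof of~\cite[Proposition~4.4]{DPTV24b}, the factor $K$
multiplies the term corresponding to $A$ and not the other two, just as
in~\eqref{holder}.
\end{remark}

\end{document}
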